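\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
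\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\add}{\mathrm{add}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\title{Capacity of Distributed Linear Computation\\ Beyond Generic Instances:\\ A Formula for Three Users, Undecidability for Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server must compute a linear function of finite-field data from one message sent by each of $K$ users, who hold other linear functions of the data. The least total communication is known for two users and for generic symmetric instances. We study arbitrary fixed instances. For three users, an explicit polyhedron is the capacity region of every instance in characteristic $2$, and the zero-error capacity region of every instance exactly when the characteristic is $2$, $3$, or $5$. In every characteristic it is the region of additive codes. For four users, finite linear programs give the additive capacity of every instance to any accuracy. For five or more users, the capacity is undecidable: over any fixed finite field, no algorithm can tell whether a given symmetric MDS instance has the generic capacity. This holds for arbitrary nonlinear codes, with zero or vanishing error, and the same question is decidable for at most four users. Achievability places small subspace configurations at random in the relation space. Undecidability rests on the polynomial Freiman--Ruzsa theorem, which forces codes near the cut-set bound to be nearly additive, and on an encoding of the word problem into invariant subspaces.
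\end{abstract}
\allowdisplaybreaks

\section{Introduction}\label{sec:intro}
A server wants a linear function of some data, and each of $K$ users sees a different linear function of the same data. How many symbols must the users send? Let the field be $\Fq$, where $q=p^n$ and $p$ is prime. Sun~\cite{FourLine} answered this question for every two-user instance. For three users he studied the smallest nontrivial case, four lines in a plane, and found that the capacity depends on whether their cross-ratio lies in $\Fp$. In~\cite{Generic} he determined the capacity of symmetric instances with random coefficients over a large field. This generic capacity has a closed form for all $K$, including $K\ge5$, where configurations of $K$ subspaces are of wild type.

Here we return to a given instance, with arbitrary dimensions and coefficients. For such an instance the representation type decides what kind of answer is possible: finite type gives a formula, tame type gives an algorithm, and wild type gives undecidability.

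\emph{Additive codes as a warm-up.} In the relation space of~\cite{Generic}, every instance is a constrained sum (Section~\ref{sec:relation}). User $k$ holds a vector $\ba_k$ in a subspace $\cA_k$, the sum $\sum_k\ba_k$ is known to lie in a subspace $\cB$, and the server wants this sum. A code is \emph{additive} if it is linear over $\Fp$. In an additive code of block length $L$, user $k$ sends its vector modulo an $\Fp$-subspace $\cW_k\le\cA_k^L$, and decoding succeeds exactly when
\begin{equation}\label{eq:decode}
(\cW_1+\cdots+\cW_K)\cap\cB^L=\{\boldsymbol0\}.
\end{equation}
So a code is itself a configuration of $K$ subspaces. We show that only the multiplicities of its indecomposable summands matter, and that linear inequalities describe the feasible multiplicities (Lemma~\ref{lem:LP}).

\subsection{Finite type: a formula for three users}
Three subspaces have eight relevant indecomposable configurations. The resulting linear program can be solved, and it gives six kinds of rate inequalities (Theorem~\ref{thm:three}). Five of them involve only sums and intersections of subspaces, and we prove these for arbitrary codes. The sixth is indexed by a cross-ratio $\lambda\in\Fp\cup\{\infty\}$, and we prove it for arbitrary codes when $\lambda\in\{0,1,\infty\}$. In characteristic $2$ there is no other $\lambda$, so every three-user instance is solved. With zero error, so is every instance in characteristics $3$ and $5$. In each larger characteristic, a nonlinear code beats all additive codes on some instance.

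\subsection{Tame type: an algorithm for four users}
Four subspaces have infinitely many indecomposable configurations, but a large one can be cut into small pieces at little cost. Configurations of dimension at most $N$ therefore give the additive capacity to within $O(1/N)$ (Theorem~\ref{thm:four}).

\subsection{Wild type: undecidability for five users}
For five or more users the generic formula has no counterpart for fixed instances. One cannot even decide whether a given instance obeys it (Theorem~\ref{thm:wild}). The hard instances are symmetric and MDS, so all their ranks have the generic values. In storage terms, no algorithm decides whether a node of a given binary $[6,4]$ MDS array code can be repaired with bandwidth approaching the cut-set bound~\cite{Dimakis}, when many codewords are repaired together. Five is the exact threshold.

\subsection{Converse and connections}
\emph{Converse.} For three users, we measure the uncertainty that each message leaves inside each subspace, and show that these entropies obey the inequalities needed of dimensions. For MDS instances, a code near the cut-set bound has bins with small doubling. The theorem of Gowers, Green, Manners, and Tao~\cite{GGMT2,GGMT} turns these bins into cosets.

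\emph{Connections.} Yao and Jafar~\cite{YaoJafar} used the decomposition of three subspaces and a linear program for three-user computation broadcast. The condition in Lemma~\ref{lem:LP} is a form of the shrunk-subspace condition for noncommutative rank~\cite{FortinReutenauer}. Our zero-error converse extends a confusability argument of~\cite{FourLine}, and our nonlinear code uses intervals as in~\cite{ConTamo,Generic}. Invariant subspaces are a standard description of optimal linear repair~\cite{TamoWangBruck}, and encoding equations by submodules is a known device~\cite{Reineke}.

Undecidability is known for exact solvability of network coding~\cite{Li}, for almost multilinear matroids~\cite{KuhneYashfe}, and for limits of entropy functions~\cite{Yashfe}. These reductions use an unbounded number of nodes or random variables, whereas ours has five users and one hop. We take from~\cite{KuhneYashfe} the idea of applying Kharlampovich's group~\cite{Kharlampovich} to approximate matrix equations. The undecidability of the first-order theory of five subspaces~\cite{Baur} is an algebraic precedent.

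\section{Problem Statement}\label{sec:model}

\subsection{Codes and capacity}
An \emph{instance} consists of full-row-rank matrices $\mathbf H_1,\ldots,\mathbf H_K,\mathbf D$ over $\Fq$, each with $\mu$ columns. The data $\bw$ are uniform on $\Fq^\mu$. User $k$ has $\bz_k=\mathbf H_k\bw$, and the demand $\by=\mathbf D\bw$ is assumed to be determined by $\bz_1,\ldots,\bz_K$.

A code of block length $L$ acts on $L$ independent copies of the data. User $k$ sends a function $X_k$ of its $L$ observations, from an alphabet of size $q^{LR_k}$. The server estimates the $L$ demands from $X=(X_1,\ldots,X_K)$. Write $R_\Sigma=\sum_kR_k$. We consider three closed regions of rate tuples,
\[
\cC_\add\subseteq\cC_0\subseteq\cC .
\]
The region $\cC$ allows arbitrary codes whose error probability vanishes as $L\to\infty$, the region $\cC_0$ allows arbitrary zero-error codes, and $\cC_\add$ allows additive zero-error codes. Their minimum sum-rates are $C$, $C_0$, and $C_\add$.

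Entropies are in $q$-ary units. For an $\Fp$-subspace $\cW$ of an $\Fq$-space we write $\dim\cW=\log_q|\cW|$, and $\dim_p$ denotes dimension over $\Fp$. A matrix acts on a block one copy at a time, and we omit the superscript $L$ on vectors.

\subsection{The relation space}\label{sec:relation}
As in~\cite{Generic}, write a basis of the linear relations among the observations and the demand as
\[
\sum_k\mathbf A_k\bz_k=\mathbf B\by .
\]
Both sides lie in the \emph{relation space} $\cV=\Fq^\kappa$. Put $\cA_k=\col(\mathbf A_k)$, $d_k=\dim\cA_k$, and $\cB=\col(\mathbf B)$. The tuple $(\bz_1,\ldots,\bz_K,\by)$ is uniform on the solutions of these equations. The matrix $\mathbf B$ is injective because the observations determine the demand. Every demand value occurs, so $\cB\le\sum_k\cA_k=\cV$.

Let $\ba_k=\mathbf A_k\bz_k$, which is uniform on $\cA_k$. The remaining part of $\bz_k$, in the null space of $\mathbf A_k$, is independent of everything else. Fixing it to its best value does not increase the error. We may therefore assume that user $k$ observes $\ba_k$, and we identify the demand with $\mathbf B\by$. Then
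\begin{equation}\label{eq:sum}
\ba=(\ba_1,\ldots,\ba_K)\text{ is uniform on }\Big\{\ba\in\prod_k\cA_k:\sum_k\ba_k\in\cB\Big\},\qquad \by=\sum_k\ba_k .
\end{equation}
For an $\Fq$-subspace $\cU\le\cV$, define
\[
b(\cU)=\dim(\cU\cap\cB),\qquad r(\cU)=\dim\cU-b(\cU).
\]
Thus $r(\cU)$ is the dimension of the image of $\cU$ in $\cV/\cB$. It is monotone and submodular.

Suppose user $k$ sends $\ba_k\bmod\cW_k$, and put $\cW=\sum_k\cW_k$. By~\eqref{eq:sum},
\begin{equation}\label{eq:leftover}
H(\by\mid X)=\dim(\cW\cap\cB^L),
\end{equation}
which gives~\eqref{eq:decode}. A small overlap can be removed at small cost. Choose a complement $\cW'$ of $\cW\cap\cB^L$ in $\cW$ and replace each $\cW_k$ by $\cW_k\cap\cW'$. Then~\eqref{eq:decode} holds, and each $\cW_k$ has lost at most $\dim(\cW\cap\cB^L)$ dimensions. We call this \emph{trimming}.

\subsection{MDS instances}
An instance is \emph{MDS} if the observations and the demand all have dimension $\nu$, the ratio $\tau=\mu/\nu$ is an integer, and any $\tau$ of these $K+1$ vectors determine the data. Put $\rho=K+1-\tau$. In the relation space, this says that $\kappa=\rho\nu$ and that any $\rho$ of the $\nu$-dimensional subspaces $\cA_1,\ldots,\cA_K,\cB$ are independent. Any $\rho$ users must together have rate at least $\nu$, since the other observations are independent of the demand. Hence
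\[
C\ge C_\star:=\frac{K\nu}{K+1-\tau}.
\]
This cut-set bound is also the generic capacity for these dimensions~\cite{Generic}.

\section{Main results}\label{sec:results}
Let $K=3$ and $\{i,j,k\}=\{1,2,3\}$. Write $\cA_S=\bigcap_{l\in S}\cA_l$, and let $\cN$ be the space of triples $(\bu_1,\bu_2,\bu_3)\in\prod_l\cA_l$ with $\bu_1+\bu_2+\bu_3=\boldsymbol0$. Its projection on entry $k$ is $\cN_k=\cA_k\cap(\cA_i+\cA_j)$. Define
\begin{gather*}
\cM_-=\cA_{12}+\cA_{13}+\cA_{23},\qquad \cM_+=\cN_1+\cN_2+\cN_3,\qquad \cM_\infty=\cM_-+\cN_2,\\
\cM_\lambda=\cM_-+\{\bu_1+\lambda\bu_2:(\bu_1,\bu_2,\bu_3)\in\cN\},\qquad\lambda\in\Fp .
\end{gather*}
Any two of the $\cN_k$ already span $\cM_+$. With $b_0=b(\cV)+b(\cA_{123})$, let $\cR$ be the set of rate triples that satisfy, for every ordering $(i,j,k)$,
\begin{align}
R_k&\ge b(\cA_k),\label{eq:a}\\
R_i+R_j&\ge b(\cA_i+\cA_j)+b(\cA_{ij}),\label{eq:b}\\
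R_\Sigma+R_k&\ge b_0+b(\cA_k+\cA_{ij})+b(\cN_k),\label{eq:c}\\
R_\Sigma+R_k&\ge b_0+b(\cA_k+\cM_+)+b(\cA_{ik}+\cA_{jk}),\label{eq:d}\\
R_\Sigma&\ge b_0+\tfrac12\big[b(\cM_+)+b(\cM_-)\big],\label{eq:e}\\
R_\Sigma&\ge b_0+b(\cM_\lambda)\qquad\text{for every }\lambda\in\Fp\cup\{\infty\}.\label{eq:f}
\end{align}

\begin{theorem}[Three users]\label{thm:three}
Let $K=3$.
\begin{enumerate}
\item Every instance has $\cC_\add=\cR$.
\item If $p=2$, every instance has $\cC=\cC_0=\cR$. For odd $p$, the same holds unless some $\lambda\in\Fp\setminus\{0,1\}$ has $2b(\cM_\lambda)>b(\cM_+)+b(\cM_-)$.
\item The equality $\cC_0=\cR$ holds for every instance over $\Fq$ if and only if $p\in\{2,3,5\}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:patterns} defines, for every instance and every $N$, a finite linear program whose value $C^{(N)}$ is a sum-rate approached by additive codes.

\begin{theorem}[Four users]\label{thm:four}
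There is an absolute constant $c$ such that every four-user instance satisfies
\[
C_\add\le C^{(2N)}\le C_\add+c\kappa/N\qquad\text{for all }N\ge1 .
\]
\end{theorem}

\begin{theorem}[Undecidability from five users on]\label{thm:wild}
Fix $q$ and $K$.
\begin{enumerate}
\item For an MDS instance, the equalities $C=C_\star$, $C_0=C_\star$, and $C_\add=C_\star$ are equivalent.
\item If $K\le4$, an algorithm decides from the matrices of an MDS instance whether they hold.
\item If $K\ge5$, no such algorithm exists, even for $\tau=K-1$.
\end{enumerate}
\end{theorem}

\section{Pattern alignment in the relation space}\label{sec:patterns}
A \emph{pattern} is a nonzero finite-dimensional $\Fp$-space $\cT$ with subspaces $\cT_1,\ldots,\cT_K$ that span it. A \emph{placement} is an $\Fp$-linear map $\varphi:\cT\to\cV$ with $\varphi(\cT_k)\le\cA_k$ for all $k$. The placements form an $\Fq$-space. For $\cU\le\cT$, let $\cA[\cU]$ be the sum of the images $\varphi(\cU)$ over all placements. It is an $\Fq$-subspace of $\cV$.

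Take patterns $\cT^1,\ldots,\cT^s$ and \emph{multiplicities} $m_1,\ldots,m_s\ge0$. For a tuple $\bU=(\cU^1,\ldots,\cU^s)$ with $\cU^i\le\cT^i$, put $\cA[\bU]=\sum_i\cA[\cU^i]$. The multiplicities are \emph{feasible} if
\begin{equation}\label{eq:Hall}
\sum_i m_i\dim_p\cU^i\le r(\cA[\bU])\qquad\text{for every }\bU .
\end{equation}
Their \emph{rates} are $R_k=d_k-\sum_im_i\dim_p\cT^i_k$. Let $C^{(N)}$ be the least sum-rate of feasible multiplicities on the finitely many patterns with $\dim_p\cT\le N$.

\begin{example}[Four lines]\label{ex:lines}
Let $\cV=\Fq^2$ and $\cA_k=\Fq\bv_k$, where $\bv_1+\bv_2+\bv_3=\boldsymbol0$, and let $\cB=\Fq(\bv_1+\lambda\bv_2)$ with $\lambda\notin\{0,1\}$. The \emph{plane pattern} is $\Fp^2$ with three lines spanned by $\be_1,\be_2,\be_3$, where $\be_1+\be_2+\be_3=\boldsymbol0$. Its placements are $\be_k\mapsto\xi\bv_k$ for $\xi\in\Fq$. In~\eqref{eq:Hall}, the whole plane gives $2m\le1$. If $\lambda\notin\Fp$, each line gives $m\le1$, so $m=1/2$ is feasible and has sum-rate $3/2$. If $\lambda\in\Fp$, the line through $\be_1+\lambda\be_2$ forces $m=0$. These are the two additive regimes of~\cite{FourLine}.
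\end{example}

\begin{lemma}[Additive codes are feasible multiplicities]\label{lem:LP}
\leavevmode
\begin{enumerate}
\item The rates of feasible multiplicities belong to $\cC_\add$.
\item Let $\cW_k\le\cA_k^L$ be $\Fp$-subspaces and $\cW=\sum_k\cW_k$. Suppose $(\cW;\cW_1,\ldots,\cW_K)$ is a direct sum of $M_i$ copies of $\cT^i$, $1\le i\le s$. Then $m_i=M_i/(nL)$ have rates $d_k-\dim\cW_k/L$, and they satisfy~\eqref{eq:Hall} with $\dim(\cW\cap\cB^L)/L$ added to its right side.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, discard the patterns with $m_i=0$, fix $0<\epsilon<1$, and let $M_i=\lfloor(1-\epsilon)m_inL\rfloor$. Let $\cT$ be the direct sum of $M_i$ copies of each $\cT^i$. Choose independent uniform placements $\varphi_{ij\ell}$ of $\cT^i$ for $j\le M_i$ and $\ell\le L$, and define $\Phi:\cT\to\cV^L$ by
\[
\Phi(\boldsymbol t)_\ell=\sum_{i,j}\varphi_{ij\ell}(\boldsymbol t_{ij}).
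\]
Fix $\boldsymbol t\ne\boldsymbol0$, let $\cU^i$ be the span of its entries $\boldsymbol t_{ij}$, and put $\delta=\sum_im_i\dim_p\cU^i>0$. The vector $\Phi(\boldsymbol t)$ is a linear image of the placements, and it is uniform on $\cA[\bU]^L$. By~\eqref{eq:Hall}, it lies in $\cB^L$ with probability $q^{-Lr(\cA[\bU])}\le q^{-L\delta}$. At most $q^{(1-\epsilon)L\delta}$ vectors $\boldsymbol t$ give the same $\bU$, and the number of tuples $\bU$ does not depend on $L$. So for large $L$, some $\Phi$ maps no nonzero vector into $\cB^L$. This $\Phi$ is injective, and $\cW_k=\Phi(\cT_k)$ satisfy~\eqref{eq:decode}. Let $L\to\infty$ and then $\epsilon\to0$.

For the second part, let $\cU\le\cW$ be the direct sum of the copies of the $\cU^i$. The inclusion of a copy of $\cT^i$ in $\cV^L$, followed by any of the $L$ coordinate projections, is a placement. Hence $\cU\le\cA[\bU]^L$, and reducing modulo $\cB^L$ gives $\dim\cU\le Lr(\cA[\bU])+\dim(\cW\cap\cB^L)$.
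\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}
Over any field, three subspaces spanning a space decompose into copies of eight configurations~\cite{GelfandPonomarev}. One is the plane of Example~\ref{ex:lines}. The others are one-dimensional: for each nonempty $S\subseteq\{1,2,3\}$, a line contained in exactly the subspaces indexed by $S$.

Replace $R_k$ by $d_k$ and $b$ by $\dim$ in \eqref{eq:a}--\eqref{eq:f}. Each inequality then becomes an equality on each of the eight configurations, and hence on all configurations. Put
\[
s_k=d_k-R_k,\qquad s_\Sigma=s_1+s_2+s_3,\qquad r_0=r(\cV)+r(\cA_{123}).
\]
By subtraction, each of \eqref{eq:a}--\eqref{eq:f} is equivalent to its \emph{savings form}, obtained by replacing $R$ by $s$, $b$ by $r$, and $\ge$ by $\le$. For example, \eqref{eq:f} becomes $s_\Sigma\le r_0+r(\cM_\lambda)$.

\subsection{Achievability}
We show $\cR\subseteq\cC_\add$. Fix a point of $\cR$ and weights $c_1\ge c_2\ge c_3\ge0$, relabeling the users if necessary. Write $c(S)=\sum_{k\in S}c_k$ and $c_\Sigma=c_1+c_2+c_3$. Use the eight patterns, with multiplicities $m_S$ for the lines and $m_\triangle$ for the plane. The region $\cC_\add$ is closed, convex, and closed under increasing rates. By Lemma~\ref{lem:LP}, it suffices to show that
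\begin{equation}\label{eq:goal}
\max\Big\{\sum_Sc(S)m_S+c_\Sigma m_\triangle:\ \text{\eqref{eq:Hall} holds}\Big\}\ge\sum_kc_ks_k .
\end{equation}

\emph{A dual solution on a chain.} By linear programming duality, the maximum equals $\sum_{\bU}x_{\bU}\,r(\cA[\bU])$ for an optimal dual solution $x\ge0$. The dual constraints are
\[
\sum_{\bU}x_{\bU}\dim_p\cU^S\ge c(S),\qquad \sum_{\bU}x_{\bU}\dim_p\cU^\triangle\ge c_\Sigma .
\]
Among optimal solutions of the same total mass, choose one maximizing $\sum_{\bU}x_{\bU}(\sum_i\dim_p\cU^i)^2$. Suppose two tuples in its support are incomparable. Move equal mass from them to their entrywise sum and intersection. This preserves the constraints. It does not increase the cost, because $r(\cA[\bU])$ is submodular, and it increases the maximized quantity. So the support is a chain.

List the chain from largest to smallest, giving each $\bU$ a time interval of length $x_{\bU}$, and continue with the zero tuple. This defines a decreasing family $\bU(t)$, $t\ge0$. With $\cF(t)=\cA[\bU(t)]$, the maximum in~\eqref{eq:goal} is $\int_0^\infty r(\cF(t))\,dt$.

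\emph{Pairing times.} For $0<t<c_\Sigma/2$, put $\bar t=c_\Sigma-t$. The dual constraints give two facts.
\begin{itemize}
\item $\cA_S\le\cF(t')$ whenever $t'<c(S)$.
\item For all but at most one $t$, either $\cU^\triangle(t)$ is the whole plane, or $\cU^\triangle(t)=\cU^\triangle(\bar t)$ is a line. Indeed, the two times at which $\dim_p\cU^\triangle$ drops sum to at least $c_\Sigma$.
\end{itemize}
Placements of the plane correspond to elements of $\cN$. So the whole plane contributes $\cM_+$ to $\cF$, and the line through $\be_k$ contributes $\cN_k$. Every line, together with $\cM_-$, contributes some $\cM_\lambda$. This gives the middle column below, and the savings forms give the last.
\begin{center}
\small
\begin{tabular}{lll}
\toprule
Range of $t$ & $(\cF(t),\cF(\bar t))$ contains & $r(\cF(t))+r(\cF(\bar t))\ge$\\
\midrule
$(0,c_3)$ & $(\cV,\ \cA_{123})$ & $r_0$\\
$(c_3,c_2)$ & $(\cA_1+\cA_2,\ \cA_{12})$ & $s_1+s_2$\\
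$(c_2,\min\{c_1,c_2+c_3\})$ & $(\cA_1+\cA_{23},\ \cN_1)$ or & $s_\Sigma+s_1-r_0$\\
 & $(\cA_1+\cM_+,\ \cA_{12}+\cA_{13})$ & \\
$(c_1,c_\Sigma/2)$ & $(\cM_+,\cM_-)$ or $(\cM_\lambda,\cM_\lambda)$ & $2(s_\Sigma-r_0)$\\
$(c_2+c_3,c_\Sigma/2)$ & $(\cA_1,\cA_1)$ & $2s_1$\\
\bottomrule
\end{tabular}
\end{center}
In the third row, the first option holds if $\cU^\triangle(t)$ is the line through $\be_1$. Otherwise $\cU^\triangle(t)$ and $\be_1$ span the plane, and $\cN_1\le\cA_1$ gives the second option.

The fifth range is empty if $c_1\le c_2+c_3$, and the fourth is empty otherwise. In both cases the terms in $r_0$ cancel on integration, and the last column integrates to
\[
c_3s_\Sigma+(c_2-c_3)(s_1+s_2)+(c_1-c_2)s_1=\sum_kc_ks_k .
\]
This proves~\eqref{eq:goal}.

\subsection{Converse}
Fix a sequence of codes with vanishing error. For $\Fq$-subspaces $\cP_k\le\cA_k$, let $\xi_k=\ba_k\bmod\cP_k^L$ and $\xi=(\xi_1,\xi_2,\xi_3)$, and define
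\[
\sigma_k(\cP_k)=\tfrac1LH(\ba_k\mid X_k,\xi_k),\qquad
h(\cP_1,\cP_2,\cP_3)=\tfrac1LH(\ba\mid X,\by,\xi).
\]
Then $s_k\le\sigma_k(\cA_k)$. We omit terms that vanish as $L\to\infty$. For a zero-error code there are none.

\begin{lemma}[Uncertainty inside subspaces]\label{lem:entropy}
For every ordering $(i,j,k)$,
\begin{align}
\sigma_1(\cP_1)+\sigma_2(\cP_2)+\sigma_3(\cP_3)&\le r(\cP_1+\cP_2+\cP_3)+h(\cP_1,\cP_2,\cP_3),\label{eq:up}\\
h(\cP_1,\cP_2,\cP_3)&\le\sigma_k\big(\cP_k\cap(\cP_i+\cP_j)\big)+\sigma_i(\cP_i\cap\cP_j).\label{eq:down}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:sum}, $H(\ba\mid\xi)/L=\sum_k\dim\cP_k-r(\sum_k\cP_k)$. Since $\ba_k$ is uniform on $\cA_k^L$,
\[
H(X\mid\xi)\le\sum_kH(X_k\mid\xi_k)=L\sum_k\big[\dim\cP_k-\sigma_k(\cP_k)\big].
\]
Subtracting gives $H(\ba\mid X,\xi)/L\ge\sum_k\sigma_k(\cP_k)-r(\sum_k\cP_k)$. By Fano's inequality, conditioning on $\by$ as well changes the left side by $o(1)$. This proves~\eqref{eq:up}.

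The pair $(\by,\xi)$ determines $\ba_k$ modulo $\cP_k^L$ and modulo $(\cP_i+\cP_j)^L$, hence modulo their intersection. Together with $\ba_k$, it determines $\ba_i$ modulo $(\cP_i\cap\cP_j)^L$. Finally, $\ba_j=\by-\ba_i-\ba_k$. The chain rule gives~\eqref{eq:down}.
\end{proof}

Taking two of the subspaces, or one of them, to be zero gives
\begin{equation}\label{eq:pair}
\sigma_i(\cP_i)\le r(\cP_i),\qquad
\sigma_i(\cP_i)+\sigma_j(\cP_j)\le r(\cP_i+\cP_j)+\sigma_i(\cP_i\cap\cP_j).
\end{equation}
These imply \eqref{eq:a} and \eqref{eq:b}. With $h_0=h(\cA_1,\cA_2,\cA_3)$, the lemma also gives
\begin{equation}\label{eq:top}
s_\Sigma\le r(\cV)+h_0,\qquad h_0\le\sigma_k(\cN_k)+\sigma_i(\cA_{ij}).
\end{equation}
It remains to bound $h_0$ and $h_0+s_k$.

\emph{Inequality~\eqref{eq:f} for $\lambda\in\{0,1,\infty\}$.} By \eqref{eq:top} and \eqref{eq:pair},
\[
h_0\le r(\cN_k+\cA_{ij})+r(\cA_{123}).
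\]
For $k=1,2,3$, the space $\cN_k+\cA_{ij}$ is $\cM_0$, $\cM_\infty$, $\cM_1$, respectively.

\emph{Inequality~\eqref{eq:c}.} Apply~\eqref{eq:pair} to the bracket in
\begin{align*}
h_0+s_k&\le\sigma_k(\cN_k)+\big[\sigma_i(\cA_{ij})+\sigma_k(\cA_k)\big]\\
&\le r(\cN_k)+r(\cA_k+\cA_{ij})+r(\cA_{123}).
\end{align*}

\emph{Inequality~\eqref{eq:d}.} We have $\cN_i+\cA_k=\cM_++\cA_k$ and $\cN_i\cap\cA_k=\cA_{ik}$. Two uses of~\eqref{eq:pair} give
\begin{align*}
h_0+s_k&\le\sigma_i(\cN_i)+\sigma_k(\cA_k)+\sigma_j(\cA_{jk})\\
&\le r(\cA_k+\cM_+)+\sigma_i(\cA_{ik})+\sigma_j(\cA_{jk})\\
&\le r(\cA_k+\cM_+)+r(\cA_{ik}+\cA_{jk})+r(\cA_{123}).
\end{align*}

\emph{Inequality~\eqref{eq:e}.} Sum the second bound in~\eqref{eq:top} over the three cyclic orderings:
\[
3h_0\le\Big[\sum_k\sigma_k(\cN_k)\Big]+\big[\sigma_1(\cA_{12})+\sigma_2(\cA_{23})+\sigma_3(\cA_{13})\big].
\]
The demand determines each $\ba_k$ modulo $\cN_k^L$, so $h(\cN_1,\cN_2,\cN_3)=h_0$. By~\eqref{eq:up}, the first bracket is at most $r(\cM_+)+h_0$. For the triple $(\cA_{12},\cA_{23},\cA_{13})$, both intersections in~\eqref{eq:down} equal $\cA_{123}$. So the second bracket is at most $r(\cM_-)+2r(\cA_{123})$. Therefore $h_0\le\frac12[r(\cM_+)+r(\cM_-)]+r(\cA_{123})$.

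\subsection{Completing the proof}
\emph{Part 1.} Only~\eqref{eq:f} remains to be proved for additive codes. Form the subspace $\cM_\lambda$ from $\cW_1,\cW_2,\cW_3$ in place of $\cA_1,\cA_2,\cA_3$, and call it $\cW_\lambda$. This makes sense over $\Fp$ because $\lambda\in\Fp\cup\{\infty\}$. The dimension identity at the start of this section gives
\[
\sum_k\dim\cW_k=\dim\cW+\dim(\cW_1\cap\cW_2\cap\cW_3)+\dim\cW_\lambda .
\]
The three spaces on the right lie in $\cV^L$, $\cA_{123}^L$, and $\cM_\lambda^L$. All lie in $\cW$, so they meet $\cB^L$ trivially. Hence $s_\Sigma\le r_0+r(\cM_\lambda)$.

\emph{Part 2.} The converse covers every inequality except~\eqref{eq:f} with $\lambda\in\Fp\setminus\{0,1\}$. There is no such $\lambda$ for $p=2$. For odd $p$, outside the stated exception, these inequalities follow from~\eqref{eq:e}.

\emph{Part 3, characteristics $3$ and $5$.} Here $\Fp\setminus\{0,1\}=\{-1,2,1/2\}$. On $\cN$, the form $\bu_1+\lambda\bu_2$ is then a nonzero multiple of some $\bu_i-\bu_j$. By symmetry it suffices to prove~\eqref{eq:f} for $\lambda=-1$.

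Take a zero-error code and two inputs $\ba,\ba'$ with the same messages. Then $\bu=\ba'-\ba$ lies in $\cN^L$. Suppose $\bu_1-\bu_2\in\cB^L$. The triples
\[
(\ba_1',\ \ba_2,\ \ba_3+\bu_3/2),\qquad(\ba_1,\ \ba_2',\ \ba_3+\bu_3/2)
\]
have sums $\by\pm(\bu_1-\bu_2)/2\in\cB^L$, so both are inputs. They give the same messages, which forces $\bu_1=\bu_2$. Thus, given $X$, the possible values of $\ba_1-\ba_2$ lie in one coset of $\cM_{-1}^L$ and are distinct modulo $\cB^L$. Hence $H(\ba_1-\ba_2\mid X)\le Lr(\cM_{-1})$.

Next, $\by$ and $\ba_1-\ba_2$ determine $\ba_1$ modulo $\cA_2^L$. They also determine it modulo $\cA_3^L$, since $2\ba_1=\by+(\ba_1-\ba_2)-\ba_3$. Together with $\ba_1$, they determine $\ba$. So $h_0\le r(\cM_{-1})+\sigma_1(\cA_{123})$, and~\eqref{eq:f} follows from \eqref{eq:pair} and \eqref{eq:top}.

\emph{Part 3, characteristic at least $7$.} Let $m=\lfloor(p-1)/3\rfloor$, so that $3m+1\le p<4m$. Take the three lines of Example~\ref{ex:lines}, and let $\cB$ be the null space of the linear form $\chi$ with
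\[
\chi(\bv_1)=m,\qquad\chi(\bv_2)=-m-1,\qquad\chi(\bv_3)=1 .
\]
Then $\cB=\cM_\lambda$ for $\lambda=m/(m+1)\in\Fp$, so every point of $\cR$ has $R_\Sigma\ge2$. The instance over $\Fq$ is $n$ copies of the same instance over $\Fp$, so we may take $q=p$.

Put $Z_1=\{0,1\}\bv_1$, $Z_2=\{0,1\}\bv_2$, and $Z_3=\{0,\ldots,m-1\}\bv_3$. Their sumset is the union of $\{-1,\ldots,m-1\}\bv_3$, $\bv_1+Z_3$, and $\bv_2+Z_3$. The form $\chi$ maps these bijectively to the integer intervals $[-1,m-1]$, $[m,2m-1]$, and $[-m-1,-2]$. These make up $3m+1\le p$ consecutive integers, so $\chi$ is injective on the sumset.

A random choice shows that $O(L)(p/|Z_k|)^L$ translates of $Z_k^L$ cover $\cA_k^L$. Let user $k$ name a translate containing $\ba_k$. The server then knows a translate of $(Z_1+Z_2+Z_3)^L$ containing $\by$, and $\chi(\by)=\boldsymbol0$ singles out $\by$. Therefore
\[
C_0\le3-\log_p(4m)<2 .
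\]
This completes the proof. For $p=7$ it gives $\lambda=3$ and $C_0<1.932$, in the first case left open in~\cite{FourLine}.

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}
We use one consequence of the classification of four subspaces~\cite{GelfandPonomarev}, which holds over every field~\cite{MedinaZavadskij}. An indecomposable configuration of dimension $D$ has $|\dim_p\cT_k-D/2|\le1$ for all $k$, and $\dim_p(\cT_i\cap\cT_j)\le1$ for $i\ne j$.

\begin{lemma}[Cutting four subspaces]\label{lem:cut}
In a four-user pattern of dimension $D$, one can pass to subspaces $\cT_k'\le\cT_k$ of total codimension at most $cD/N$ that form a direct sum of patterns of dimension at most $2N$.
\end{lemma}
\begin{proof}
We may assume that the pattern is indecomposable and that $D>2N$. Then a loss of boundedly many dimensions is allowed, and each of the following steps loses only that much. Shrink the four subspaces until they meet pairwise trivially. Replace $\cT_3$ by $\cT_3\cap(\cT_1\oplus\cT_2)$. Replace $\cT_1$ and $\cT_2$ by the projections of the new $\cT_3$, which are injective. Finally, replace $\cT_4$ by $\cT_4\cap(\cT_1\oplus\cT_2)$.

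The pattern now lives on a space $\cE\oplus\cE$. It consists of the two axes, the diagonal, and the graph of a linear map $\mathbf S$ from a subspace $\cE'\le\cE$ to $\cE$. Apply Kronecker's normal form~\cite{Gantmacher} to the pair formed by the inclusion and $\mathbf S$. It splits a basis of $\cE$ into chains $\be_1,\ldots,\be_l$ with $\mathbf S\be_i=\be_{i+1}$ for $i<l$. The space $\cE'$ is spanned by all nonfinal vectors and the final vectors of some chains, and $\mathbf S$ maps such a final vector into the span of its own chain.

Cut each chain of length $l>N$ into $\lceil l/N\rceil\le2l/N$ pieces of length at most $N$. Remove the last vector of each piece from the basis of $\cE'$. Each piece, and each uncut chain, now gives a summand of dimension at most $2N$.
\end{proof}

Apply the lemma to the pattern of an additive zero-error code, which has $D\le\kappa nL$. Condition~\eqref{eq:decode} is preserved, and the sum-rate grows by at most $c\kappa/N$. Lemma~\ref{lem:LP} gives both inequalities of the theorem.

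\section{Proof of Theorem~\ref{thm:wild}}\label{sec:wild}
If $\tau=1$ or $\tau=K$, sending $\tau$ observations attains $C_\star$. Assume from now on that $2\le\tau\le K-1$.

\subsection{Codes near the cut-set bound are nearly additive}
The Ruzsa distance between random elements $Y,Y'$ of a finite abelian group is
\[
d[Y;Y']=H(Y-Y')-\tfrac12H(Y)-\tfrac12H(Y'),
\]
computed with independent copies. It is nonnegative and symmetric, and it satisfies the triangle inequality. We use the entropy form of the polynomial Freiman--Ruzsa theorem~\cite{GGMT2,GGMT}:

\begin{quote}
For each prime $p$ there is a constant $c_p$ with the following property. For any random elements $Y,Y'$ of a finite $\Fp$-space, there is a subspace $\cW$ whose uniform distribution $U_\cW$ satisfies $d[Y;U_\cW]\le c_p\,d[Y;Y']$.
\end{quote}

Suppose $C=C_\star$. Choose codes with $L\to\infty$, vanishing error, and $R_\Sigma\to C_\star$. By Fano's inequality, every set $J$ of $\rho$ users has $\sum_{j\in J}H(X_j)\ge\nu L-o(L)$. On average over $J$ these bounds are tight, so each is tight up to $o(L)$. Since $\rho<K$, we can compare sets differing in one user, which gives
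\begin{equation}\label{eq:equal}
H(X_k)=\frac{\nu L}\rho+o(L),\qquad H(\bz_k\mid X_k)=\frac{\rho-1}\rho\,\nu L+o(L).
\end{equation}

Fix a user $k$ and a set $I$ of $\tau$ users containing $k$ and another user $k'$. The observations in $I$ are independent, and $\by=\sum_{i\in I}\mathbf P_i\bz_i$ with invertible $\mathbf P_i$. There are $\rho-1$ users outside $I$, so
\begin{align*}
H(\mathbf P_k\bz_k+\mathbf P_{k'}\bz_{k'}\mid X_k,X_{k'})
&\le H(\by\mid X_i,\ i\in I)\\
&\le\sum_{j\notin I}H(X_j)+o(L)=\frac{\rho-1}\rho\,\nu L+o(L).
\end{align*}
Let $Z_x$ have the law of $\bz_k$ given $X_k=x$. Let $Y_{x'}$ have the law of $-\mathbf P_k^{-1}\mathbf P_{k'}\bz_{k'}$ given $X_{k'}=x'$. With~\eqref{eq:equal}, the last display says that $\mathbb E_{x,x'}\,d[Z_x;Y_{x'}]=o(L)$.

Fix $x'$ with $\mathbb E_x\,d[Z_x;Y_{x'}]=o(L)$. Apply the quoted theorem to $Y_{x'}$ and the nearest $Z_x$. By the triangle inequality, the resulting subspace $\cW_k$ satisfies $\mathbb E_x\,d[Z_x;U_{\cW_k}]=o(L)$. For any $Z$ and $\cW$,
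\[
d[Z;U_\cW]=H(Z\bmod\cW)+\tfrac12\big[\dim\cW-H(Z)\big],
\]
and $H(Z\bmod\cW)\ge\max\{0,H(Z)-\dim\cW\}$. So both $|H(Z)-\dim\cW|$ and $H(Z\bmod\cW)$ are at most $2d[Z;U_\cW]$.

The additive message $X_k'=\bz_k\bmod\cW_k$ therefore has $H(X_k'\mid X_k)=o(L)$ and $H(X_k')=H(X_k)+o(L)$. It follows that $H(X_k\mid X_k')=o(L)$. Doing this for every user gives $H(\by\mid X_1',\ldots,X_K')=o(L)$. By~\eqref{eq:leftover} and trimming, additive zero-error codes approach $C_\star$. Since $C_\star\le C\le C_0\le C_\add$, this proves part 1.

\subsection{Invariant subspaces, and at most four users}
Let $\tau=K-1$, so that $\rho=2$. Coordinates along $\cA_1$ and $\cA_2$ give $\cV=\cE\oplus\cE$ and
\begin{equation}\label{eq:normal}
\begin{gathered}
\cA_1=\cE\oplus\{\boldsymbol0\},\qquad\cA_2=\{\boldsymbol0\}\oplus\cE,\\
\cA_k=\{(\be,\mathbf S_k\be):\be\in\cE\}\quad(k\ge3),\qquad\cB=\{(\be,\mathbf G\be):\be\in\cE\},
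\end{gathered}
\end{equation}
with $\mathbf S_3=\mathbf I$. Conversely, \eqref{eq:sum} and \eqref{eq:normal} define an MDS instance whenever $\mathbf0,\mathbf S_3,\ldots,\mathbf S_K,\mathbf G$ have invertible pairwise differences.

\begin{lemma}[The cut-set bound and invariant subspaces]\label{lem:invariant}
The instance~\eqref{eq:normal} has $C=C_\star$ if and only if, along some sequence $L\to\infty$, there are $\Fp$-subspaces $\cZ\le\cE^L$, invariant under every $\mathbf S_k$, with
\begin{equation}\label{eq:criterion}
\dim\cZ=\tfrac12\dim\cE^L+o(L),\qquad\dim(\cZ\cap\mathbf G\cZ)=o(L).
\end{equation}
\end{lemma}
\begin{proof}
Given $\cZ$, let $\cW=\cZ\oplus\cZ$ and $\cW_k=\cW\cap\cA_k^L$. Then $\dim\cW_k=\dim\cZ$ and $\dim(\cW\cap\cB^L)=o(L)$. Trimming gives codes approaching $C_\star$.

Conversely, by part 1, take additive zero-error codes approaching $C_\star$. By~\eqref{eq:equal}, $\dim\cW_k=\nu L/2+o(L)$, and by~\eqref{eq:decode}, $\dim\cW\le\nu L$. So $\cW_1+\cW_2=\cZ_1\oplus\cZ_2$ has codimension $o(L)$ in $\cW$. It thus contains all but $o(L)$ dimensions of each $\cW_k$.

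Write $\approx$ for subspaces whose intersection has codimension $o(L)$ in both. We obtain $\mathbf S_k\cZ_1\approx\cZ_2$ for $k\ge3$. Since $\mathbf S_3=\mathbf I$, this gives $\cZ_2\approx\cZ_1\approx\mathbf S_k\cZ_1$. The $\mathbf S_k$ generate a finite group that does not depend on $L$. Let $\cZ$ be the sum of the images of $\cZ_1$ under this group. Then $\cZ$ is invariant and $\cZ\approx\cZ_1$. Finally, \eqref{eq:decode} gives $\mathbf G\cZ_1\cap\cZ_2=\{\boldsymbol0\}$, so~\eqref{eq:criterion} holds.
\end{proof}

\emph{Proof of part 2.} We claim that for $K\le4$, $C=C_\star$ if and only if $C^{(3n\nu)}=C_\star$. The latter is decided by a finite rational linear program. It implies $C=C_\star$ by Lemma~\ref{lem:LP}.

Now suppose $C=C_\star$. It suffices to find subspaces $\cW_k$ with sum-rate tending to $C_\star$ and $\dim(\cW\cap\cB^L)=o(L)$, whose pattern has summands of dimension at most $3n\nu$. Indeed, by Lemma~\ref{lem:LP}, a limit point of their multiplicities is then feasible with sum-rate $C_\star$. There are two cases.
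\begin{itemize}
\item \emph{$\tau=K-1$.} Take $\cW=\cZ\oplus\cZ$ from Lemma~\ref{lem:invariant}. At most one of the $\mathbf S_k$ differs from the identity. Split $\cZ$ into cyclic subspaces for $\mathbf S_K$ over $\Fp$. Each has $\dim_p$ at most the degree of the minimal polynomial, which is at most $n\nu$. The summands of the pattern thus have dimension at most $2n\nu$.
\item \emph{$K=4$ and $\tau=2$.} Take additive zero-error codes approaching $C_\star$. They have $\dim\cW_k=2\nu L/3+o(L)$ and $\dim\cW\le2\nu L$, and any three user subspaces are independent. So $\cW_1\oplus\cW_2\oplus\cW_3$ has codimension $o(L)$ in $\cW$. Replace $\cW_4$ by its intersection with this sum. Replace $\cW_1,\cW_2,\cW_3$ by the projections of the new $\cW_4$, which are injective. This loses $o(L)$ dimensions, and each vector in an $\Fp$-basis of $\cW_4$ gives a summand of dimension $3$.
\end{itemize}

\subsection{Five users encode matrix equations}
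Consider a finite system of polynomial equations over $\Fp$ in noncommuting variables. It is \emph{approximately solvable} over a finite field $\F\supseteq\Fp$ if, along some sequence $L\to\infty$, there are $L\times L$ matrices over $\F$ that satisfy every equation up to an error of rank $o(L)$.

Introducing a new variable for each partial product preserves approximate solvability. So we may write the equations as
\begin{equation}\label{eq:system}
\sum_{i,j=0}^t\gamma^{(l)}_{ij}x_ix_j=0\quad\text{for all }l,\qquad\text{where }x_0=1 .
\end{equation}
We include the trivial equations $x_0x_j-x_jx_0=0$ among them. Define
\[
\cQ=\Big\{(u_{ij})\in\F^{(t+1)\times(t+1)}:\sum_{i,j}\gamma^{(l)}_{ij}u_{ij}=0\text{ for all }l\Big\}.
\]
If $u_{00}$ vanishes on $\cQ$, a linear combination of the equations reads $1=0$. We call such a system \emph{degenerate}. It is not approximately solvable, and linear algebra detects it. Assume now that the system is not degenerate.

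\emph{Step 1: equations become an invariant complement.} Let $\cE_0=\F^{t+1}\oplus\cQ$. Its \emph{operators} are the projection onto $\cQ$ and the maps $\partial_0,\ldots,\partial_t$. Here $\partial_j$ sends an array in $\cQ$ to its column $(u_{ij})_i\in\F^{t+1}$, and it vanishes on $\F^{t+1}$. Let $\cJ\le\cE_0$ be the subspace of codimension $2$ on which entry $0$ of the first part and entry $00$ of the second part vanish. In Steps 1 and 2, subspaces and dimensions are over $\F$.

\begin{lemma}\label{lem:equations}
The system is approximately solvable over $\F$ if and only if, along some sequence $L\to\infty$, there are subspaces $\cZ_0\le\cE_0^L$, invariant under the operators, with $\dim\cZ_0=2L+o(L)$ and $\dim(\cZ_0\cap\cJ^L)=o(L)$.
\end{lemma}
\begin{proof}
Let $\mathbf X_0=\mathbf I,\mathbf X_1,\ldots,\mathbf X_t$ be an approximate solution. The left sides of~\eqref{eq:system} all vanish on a subspace $\cU\le\F^L$ of codimension $o(L)$. Take
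\[
\cZ_0=\{(\mathbf X_i\bv)_i:\bv\in\F^L\}\oplus\{(\mathbf X_i\mathbf X_j\bv)_{i,j}:\bv\in\cU\}.
\]
The second part lies in $\cQ^L$, and each $\partial_j$ maps it into the first. Also $\cZ_0\cap\cJ^L=\{\boldsymbol0\}$.

Conversely, invariance under the projection gives $\cZ_0=\cZ'\oplus\cZ''$, with $\cZ'\le(\F^{t+1})^L$ and $\cZ''\le\cQ^L$. By the dimension assumptions, entry $0$ maps $\cZ'$ to $\F^L$ with kernel and cokernel of dimension $o(L)$. The same holds for entry $00$ on $\cZ''$. Hence there are matrices $\mathbf X_0=\mathbf I,\mathbf X_1,\ldots,\mathbf X_t$ such that $\bu_i=\mathbf X_i\bu_0$ on a subspace $\cZ'_*$ of codimension $o(L)$ in $\cZ'$.

The arrays in $\cZ''$ whose columns all lie in $\cZ'_*$ form a subspace of codimension $o(L)$. For such an array, with $\bv=\bu_{00}$,
\[
\bu_{0j}=\bu_{j0}=\mathbf X_j\bv,\qquad\bu_{ij}=\mathbf X_i\bu_{0j}=\mathbf X_i\mathbf X_j\bv .
\]
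The array lies in $\cQ^L$, so every left side of~\eqref{eq:system} vanishes at $\bv$. These vectors $\bv$ fill a subspace of codimension $o(L)$ in $\F^L$.
\end{proof}

\emph{Step 2: the complement becomes a condition on the demand.} Let $\cE_1=\cE_0\oplus\cE_0$. Its operators $\mathbf O_1,\ldots,\mathbf O_s$, with $s=t+3$, are the projection onto the first summand and the operators of that summand, extended by zero. Choose a complement $\cJ'$ of $\cJ$ in $\cE_0$. The subspaces
\[
\cJ_1=\cJ\oplus\cJ',\qquad\cJ_2=\{(\be,\be):\be\in\cE_0\}
\]
are complementary in $\cE_1$. Let $\boldsymbol\Pi$ be the projection onto $\cJ_1$ along $\cJ_2$. Suppose $\mathbf G_1=\beta\mathbf I+\boldsymbol\Pi$ is invertible, where $\beta\in\F$. Every subspace $\cZ_1\le\cE_1^L$ has $\cZ_1+\mathbf G_1\cZ_1=\boldsymbol\Pi\cZ_1\oplus(\mathbf I-\boldsymbol\Pi)\cZ_1$, so
\begin{equation}\label{eq:twoeigen}
\dim(\cZ_1\cap\mathbf G_1\cZ_1)=\dim(\cZ_1\cap\cJ_1^L)+\dim(\cZ_1\cap\cJ_2^L).
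\end{equation}

We claim that subspaces as in Lemma~\ref{lem:equations} exist if and only if there are subspaces $\cZ_1\le\cE_1^L$, invariant under all $\mathbf O_i$, that satisfy~\eqref{eq:criterion} for $(\cE_1,\mathbf G_1)$.

Given $\cZ_0$, take $\cZ_1=\cZ_0\oplus\cJ^L$. It has the required dimension, and both terms on the right of~\eqref{eq:twoeigen} equal $\dim(\cZ_0\cap\cJ^L)$. Conversely, an invariant $\cZ_1$ has the form $\cZ_0\oplus\cZ_0'$ with $\cZ_0$ invariant. By~\eqref{eq:twoeigen}, both $\cZ_0\cap\cJ^L$ and $\cZ_0'\cap(\cJ')^L$ have dimension $o(L)$. Hence
\[
\dim\cZ_0\le2L+o(L),\qquad\dim\cZ_0'\le(\dim\cE_0-2)L+o(L).
\]
The two dimensions sum to $L\dim\cE_0+o(L)$, so both bounds are tight. This proves the claim.

\emph{Step 3: two users impose all the operators.} Let $\cE=\cE_1^s$. Its dimension over $\F$ does not depend on $\F$, because $\cQ$ is defined over $\Fp$. Choose a proper finite extension $\F$ of $\Fq$ with $|\F|>K\dim_\F\cE$. Take it large enough to contain elements $\alpha_1,\ldots,\alpha_s$ that each generate $\F$ over $\Fp$ and have distinct minimal polynomials. Let $\mathbf P$ shift the $s$ blocks of $\cE$ cyclically, and put
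\begin{gather*}
\mathbf S_4=\diag(\alpha_1\mathbf I,\ldots,\alpha_s\mathbf I),\qquad
\mathbf S_5=\theta_5\mathbf I+\mathbf P+\diag(\mathbf O_1,\ldots,\mathbf O_s),\\
\mathbf S_k=\theta_k\mathbf I\quad(k>5),\qquad
\mathbf G=\beta\mathbf I+\diag(\boldsymbol\Pi,\ldots,\boldsymbol\Pi).
\end{gather*}
The matrices $\mathbf S_4$ and $\mathbf S_4-\mathbf I$ are invertible. Choose $\theta_5,\ldots,\theta_K,\beta\in\F$ in turn so that $\mathbf0,\mathbf I,\mathbf S_4,\ldots,\mathbf S_K,\mathbf G$ have invertible pairwise differences. This is possible, since each choice must avoid the roots of fewer than $K$ monic polynomials of degree $\dim_\F\cE$. Regard $\cE$ as an $\Fq$-space. Then~\eqref{eq:normal} is an MDS instance over $\Fq$, computable from the system.

By the Chinese remainder theorem, the polynomials in $\mathbf S_4$ over $\Fp$ are exactly the matrices $\diag(\xi_1\mathbf I,\ldots,\xi_s\mathbf I)$ with $\xi_i\in\F$. So an $\Fp$-subspace of $\cE^L$ invariant under $\mathbf S_4$ is a direct sum of $s$ subspaces over $\F$, one in each block. Suppose it is also invariant under $\mathbf S_5$. The off-diagonal blocks of $\mathbf S_5$ force these $s$ subspaces to coincide. The diagonal blocks force their common value to be invariant under each $\mathbf O_i$.

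Thus the subspaces invariant under all $\mathbf S_k$ are exactly the spaces $\cZ_1^s$, where $\cZ_1\le\cE_1^L$ is an $\F$-subspace invariant under all $\mathbf O_i$. Lemma~\ref{lem:invariant}, Step 2, and Lemma~\ref{lem:equations} now give
\begin{equation}\label{eq:reduction}
C=C_\star\quad\Longleftrightarrow\quad\text{the system is approximately solvable over }\F .
\end{equation}

\subsection{Completing the proof}
Kharlampovich~\cite{Kharlampovich} constructed a finitely presented solvable group $\Gamma$ with undecidable word problem. Given a word $\omega$ in its generators, form the following system. For each generator take variables $x,x'$ with $xx'=x'x=1$, where $x'$ stands for the inverse. Set each relator equal to $1$. With four more variables, add
\begin{equation}\label{eq:word}
u_1(\omega-1)v_1+u_2(\omega-1)v_2=1 .
\end{equation}

Suppose $\omega=1$ in $\Gamma$. Then $\omega-1$ lies in the two-sided ideal generated by the group equations. By~\eqref{eq:word}, $1$ is a fixed finite sum of two-sided multiples of the equations. Rank is subadditive, so an approximate solution would give the identity matrix rank $o(L)$. Hence there is no approximate solution over any $\F$.

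Suppose $\omega\ne1$ in $\Gamma$. A solvable group is amenable, so there are subsets of $\Gamma$, of sizes $L\to\infty$, that left multiplication by each generator preserves up to $o(L)$ elements. Extend these partial maps to permutations, and take their permutation matrices and inverses. Every fixed word acts as left multiplication on all but $o(L)$ points. So the relators hold up to rank $o(L)$, and $\omega$ has only $o(L)$ fixed points.

The rank of $\omega-\mathbf I$ is $L$ minus the number of cycles of $\omega$, hence at least $L/2-o(L)$. Multiplying a matrix on both sides produces any matrix of no larger rank. We can therefore make the two terms of~\eqref{eq:word} diagonal projections with disjoint supports and total rank $L-o(L)$. So the system is approximately solvable over every $\F\supseteq\Fp$.

Now assume that an algorithm decides $C=C_\star$ for MDS instances with $K\ge5$ users and $\tau=K-1$. Given $\omega$, form its system. If the system is degenerate, then $\omega=1$. Otherwise, build the instance of Step 3. By~\eqref{eq:reduction}, it has $C=C_\star$ exactly when $\omega\ne1$. This decides the word problem of $\Gamma$, a contradiction, and part 3 follows.

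\section{Discussion}
\emph{No catalogue of optimal schemes.} The trivial words of $\Gamma$ can be listed by an algorithm, so the nontrivial ones cannot. Hence no algorithm lists exactly the five-user MDS instances with $C=C_\star$. In particular, some instance has $C=C_\star$ although no zero-error code of any block length has sum-rate $C_\star$. Otherwise a search over codes would produce such a list.

\emph{What remains open.} For three users in odd characteristic, the exceptional instances of Theorem~\ref{thm:three} remain open under vanishing error, and under zero error when $p\ge7$. They include the four-line instances left open in~\cite{FourLine}. Theorem~\ref{thm:four} concerns additive codes only. Theorem~\ref{thm:wild} rules out exact comparison of the capacity with a rational number, and it does not settle whether the capacity can be approximated to any given accuracy.

\end{document}
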